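\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\vt}{\vartheta}

\title{On partitions avoiding 4-crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set partition is $k$-noncrossing if its diagram does not contain $k$
mutually crossing arcs. Bousquet-M\'elou and Xin proved that the sequence
counting $3$-noncrossing partitions is P-recursive, and conjectured that
this fails for every $k\ge4$. We prove their conjecture for $k=4$ and for
all sufficiently large $k$. The proof rests on an asymptotic expansion,
valid for all $k\ge4$, in which we find two exponents that differ by the
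irrational number $2\pi/\arccos(1/(k-1))$. Partitions avoiding enhanced
$k$-crossings are not P-recursive either, for the same values of $k$.
\end{abstract}

\maketitle

\section{Introduction}

Draw a partition of $[n]=\{1,\dots,n\}$ by joining each element to the next
larger element of its block. A \emph{$k$-crossing} consists of $k$ arcs
$(i_1,j_1),\dots,(i_k,j_k)$ with $i_1<\dots<i_k<j_1<\dots<j_k$. Let $C_k(n)$
be the number of partitions of $[n]$ with no $k$-crossing. A sequence is
\emph{P-recursive} if it satisfies a linear recurrence with polynomial
coefficients, or equivalently, if its generating function is D-finite.

The numbers $C_2(n)$ are the Catalan numbers. Bousquet-M\'elou and
Xin~\cite{BX} found a recurrence of order two for $C_3(n)$, and showed that
$C_3(n)\sim\kappa\,9^n/n^7$. They conjectured that $C_k(n)$ is not
P-recursive for $k\ge4$, and gave evidence for $k=4$. Functional equations
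and further data were obtained in~\cite{BEMY,MY}, but to our knowledge no
case of the conjecture has been proved. Our main result is the following.

\begin{Proposition}\label{main}
The sequence $C_4(n)$ is not P-recursive. Moreover, there exists $k_0$ such
that $C_k(n)$ is not P-recursive for any $k\ge k_0$.
\end{Proposition}

We derive it from an asymptotic expansion. Fix $k\ge4$, and let
\[
d=k-1,\qquad \theta=\tfrac12\arccos(1/d),\qquad \beta=\pi/\theta .
\]
Then $4<\beta<6$, and $\beta$ is irrational, since $2\cos2\theta=2/d$ is not
an algebraic integer. Equip $\R^d$ with the Euclidean norm
$|x|^2=k\big(\sum x_i^2+(\sum x_i)^2\big)$. Let
$\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of the spherical
simplex cut out of the unit sphere by the cone
$W=\{x_1>\dots>x_d>0\}$. Set
\[
\nu_j=\sqrt{\lambda_j+(d/2-1)^2},\qquad \alpha=\nu_1+1 .
\]

\begin{Proposition}\label{expansion}
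For every $k\ge4$ there exist a constant $\kappa>0$, a finite set
$G\subset(0,\beta]$ and polynomials $Q_\gamma$ such that
\[
C_k(n)=\frac{k^{2n}}{n^{\alpha}}\Big(\kappa+\sum_{\gamma\in G}
\frac{Q_\gamma(\log n)}{n^{\gamma}}+o(n^{-\beta})\Big).
\]
Assume moreover that
\begin{equation}\label{H}\tag{H}
\nu_2-\nu_1>\beta\quad\text{and}\quad
\nu_j-\nu_1\notin\{2\beta,2\beta-2,2\beta-4,\dots\}\ \text{ for all }j .
\end{equation}
Then $\beta\in G$, and $Q_\beta$ is a non-zero constant.
Condition~\eqref{H} holds for $k=4$ and for all sufficiently large $k$.
For $k=4$, one has $17.53<\alpha<17.66$ and $\beta=5.1042\ldots$
\end{Proposition}

Proposition~\ref{main} follows by means of a classical theorem.

\begin{Theorem}[{\bf Andr\'e, Chudnovsky, Katz; see~\cite{An,BRS}}]\label{ACK}
A D-finite power series with integer coefficients and positive radius of
convergence satisfies a linear differential equation whose singularities are
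all regular, with rational exponents.
\end{Theorem}

Bostan, Raschel and Salvy~\cite{BRS} combined this theorem with the
asymptotic results of Denisov and Wachtel~\cite{DW} to prove that many walks
in the quadrant are not P-recursive. There the leading exponent is explicit,
and irrational. The first term of our expansion is the one predicted
by~\cite{DW}. However, from dimension $3$ on, the leading exponent involves
an eigenvalue whose arithmetic nature is in general unknown~\cite{BPRT,DS}.
Hillairet, Jenne and Raschel~\cite{HJR} proposed to look at later exponents,
coming from higher eigenvalues. In the quadrant, complete expansions with
logarithms were obtained for some models by Elvey Price, Nessmann and
Raschel~\cite{ENR}.

The exponent we use has a different origin. The cone $W$ has an edge of
opening $\theta$. Near this edge the lattice remains visible, and this
perturbs the number of walks at relative order $n^{-\pi/\theta}$. One of
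$\alpha$ and $\alpha+\beta$ is irrational, and we do not need to know which.

Let $E_k(n)$ count the partitions of $[n]$ with no \emph{enhanced}
$k$-crossing, where the equality $i_k=j_1$ is also allowed. The sequence
$E_3(n)$ is P-recursive~\cite{BX}.

\begin{Proposition}\label{enhanced}
The sequence $E_k(n)$ is not P-recursive for $k=4$, nor for $k\ge k_0$.
\end{Proposition}

As in~\cite{BX}, we begin with a description by walks. Let $e_1,\dots,e_d$
be the coordinate vectors, $e_0=0$, $\Lambda=W\cap\Z^d$ and
$\delta=(d,\dots,2,1)$.

\begin{Theorem}[{\bf Chen et al.~\cite{Chen}}]\label{chen}
The number $C_k(n)$ counts walks of length $2n$ in $\Lambda$, from $\delta$
to $\delta$, whose odd-numbered steps belong to $\{-e_0,\dots,-e_d\}$ and
whose even-numbered steps belong to $\{e_0,\dots,e_d\}$.
\end{Theorem}

In Section~\ref{sec:k}, we solve the transverse problem at the edge exactly,
and use it to construct approximate solutions of the recurrence satisfied by
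these walks. We show that the true solution is close to a combination of
them, and compute the coefficient of $n^{-\beta}$. Condition~\eqref{H} is
verified in Section~\ref{sec:H}, and enhanced crossings are treated in
Section~\ref{sec:enh}.

\section{Partitions with no $k$-crossing}\label{sec:k}

Throughout this section $k\ge4$ is fixed, and $M=\lfloor\beta\rfloor$. The
positive constants $c$ and $C$ may change from line to line.

\subsection{The reflection principle}
Let $I$ and $J$ be independent and uniform in $\{0,\dots,d\}$, and let
$S=e_I-e_J$. Consider the chain on $\Lambda$ that moves from $x$ to $x+S$,
and is killed if $x+e_I$ or $x+S$ lies outside $W$. Its transition matrix
$P$ is $k^{-2}$ times the product of a matrix by its transpose. Hence $P$ is
symmetric, with spectrum in $[0,1]$. In Theorem~\ref{chen} the first and
last steps are necessarily $0$, so that
\begin{equation}\label{CP}
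C_k(n+1)=k^{2n}P^n(\delta,\delta).
\end{equation}

Let $O=[0,\infty)^d$. If $f$ is antisymmetric in the coordinates and
vanishes on $\partial O$, then
\begin{equation}\label{refl}
Pf(x)=\E f(x+S)\qquad(x\in\Lambda).
\end{equation}
Indeed, if $x+e_I\notin W$, then two of its coordinates are equal, and
$\sum_Jf(x+e_I-e_J)=0$. Otherwise $x+S\in\overline W$, and $f$ vanishes on
$\partial W$. The same identity holds for the \emph{wedge}
$\{x_{d-1}>x_d>0\}$ and antisymmetric functions of the last two coordinates.

The Laplacian of our norm is
$\Delta=\frac12\E(S\cdot\nabla)^2
=\frac1k\sum\partial_i^2-\frac1{k^2}(\sum\partial_i)^2$.
Let $G_t$ be the Dirichlet kernel of $\partial_t-\Delta$ in $W$, with
respect to $dx_1\cdots dx_d$. Then
\begin{equation}\label{llt}
P^n(x,x')\le Cn^{-d/2}e^{-c|x-x'|^2/n},\qquad
n^{d/2}P^{\lfloor tn\rfloor}(\lfloor\sqrt n\,y\rfloor,\lfloor\sqrt n\,y'\rfloor)
\to G_t(y,y'),
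\end{equation}
the convergence being locally uniform in $W\times W$. Both facts are
classical for the free walk with steps $S$. The second one passes to the
walk killed on $\partial O$ by a first exit decomposition and Donsker's
theorem, and then to $P$ by antisymmetrization, using~\eqref{refl}.

We write $\D F(t,x)=F(t+1,x)-\E F(t,x+S)$. As $S$ is symmetric, the Taylor
expansion of $\D$ is $\sum_{l\ge0}D_l$, with
\[
D_l=\frac{\partial_t^{\,l+1}}{(l+1)!}-\frac{\E(S\cdot\nabla)^{2l+2}}{(2l+2)!},
\qquad D_0=\partial_t-\Delta .
\]

The \emph{edge} is the subspace $x_{d-1}=x_d=0$. The orthogonal projection
$z$ of $x$ on the edge is given by $z_i=x_i+(x_{d-1}+x_d)/(d-1)$, for
$i\le d-2$. In the orthogonal plane we use polar coordinates $(\rho,\vt)$,
where $\rho e^{i\vt}$ is a fixed positive multiple of
$x_{d-1}e^{i\theta}+x_de^{-i\theta}$. The wedge is then $0<\vt<\theta$. On
$W$ we have $\rho\asymp x_{d-1}$, so that $\rho\gtrsim1$ on $\Lambda$.

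\subsection{A harmonic function in the wedge}
The functions $V_0=\rho^\beta\sin\beta\vt$ and
$V_*=\rho^{-\beta}\sin\beta\vt$ are harmonic, and vanish on both sides of
the wedge. We need the discrete counterpart of $V_0$. Such functions are
studied in~\cite{Ra}. The point here is that its expansion contains $V_*$.

\begin{Lemma}[{\bf The transverse problem}]\label{lemV}
There is an antisymmetric function $V$ of $(x_{d-1},x_d)\in\Z_{\ge0}^2$,
vanishing on the axes, such that $\D V=0$ when $x_{d-1},x_d\ge1$, and
\[
V=V_0+V_1+\dots+V_{M+1}+c_*V_*+O(\rho^{-\beta-2}),\qquad c_*\ne0 .
\]
Each $V_m$ is antisymmetric, homogeneous of degree $\beta-2m$, smooth on the
closed quadrant minus the origin, and zero on the axes. One has
$\sum_{l=0}^mD_lV_{m-l}=0$, and $V\asymp V_0$ at the lattice points of the
wedge.
\end{Lemma}

\begin{proof}
We use the discrete exponentials of isoradial graphs~\cite{Ke}. Let
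$\omega=e^{2i\theta}$ and
\[
X=\frac{(1-s)(1-\omega s)}{(1+s)(1+\omega s)},\qquad
Y=\frac{(1-s)(1-\bar\omega s)}{(1+s)(1+\bar\omega s)},\qquad
\Phi_x(s)=X^{x_{d-1}}Y^{x_d}.
\]
Since $\omega+\bar\omega=2/d$, we have
$d-1+X+Y=k(1-2s/d+s^2)/(1+2s/d+s^2)$. Replacing $s$ by $-s$ inverts $X$ and
$Y$. Hence $(d-1+X+Y)(d-1+1/X+1/Y)=k^2$, which means that
$\E\Phi_{x+S}=\Phi_x$. Let $\Phi_x^M$ be the Taylor polynomial of degree $M$
of $\Phi_x$ at $s=0$, and define
\[
\Theta(x)=\int_0^\infty s^{-\beta-1}\big(\Phi_x(s)-\Phi_x^M(s)\big)\,ds .
\]
The integral converges, and $\D\Theta=0$. Exchanging the two coordinates
conjugates $\Theta$. If $x_d=0$, we rotate the contour to $s=e^{-i\theta}u$,
with $u>0$. No pole is crossed, $X$ is real on the new contour, and
$e^{i\beta\theta}=-1$. Thus $\operatorname{Im}\Theta$ is antisymmetric and
vanishes on the axes.

For $s>0$ we have $|X|=|Y|<1$ and $\Phi_x(1/s)=\overline{\Phi_x(s)}$. Near
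$0$, the function $\log\Phi_x(s)$ is odd in $s$ and linear in $x$. Its first
term is $-2s\zeta$, where $\zeta=(1+\omega)x_{d-1}+(1+\bar\omega)x_d$ is a
positive multiple of $\rho e^{i\vt}$. Laplace's method, applied at $s=0$
(where the integral is a Hadamard finite part) and at $s=\infty$, gives,
uniformly in the quadrant,
\[
\Theta(x)\sim\big(\Gamma(-\beta)(2\zeta)^\beta+\cdots\big)
+\big(\Gamma(\beta)(2\bar\zeta)^{-\beta}+\cdots\big).
\]
The omitted terms are homogeneous of degrees $\beta-2m$ and $-\beta-2m$, for
$m\ge1$, and are sums of polynomials times powers of $\zeta$ or $\bar\zeta$.
We take for $V$ a suitable multiple of $\operatorname{Im}\Theta$. Then $c_*$
is a positive multiple of $\Gamma(\beta)/\Gamma(-\beta)$. All the degrees
are distinct, so the properties of the $V_m$ follow from those of $V$ by
identification along rational rays.

Finally, $V=V_0+O(\rho^{\beta-2})$, while $V_0\gtrsim\rho^{\beta-1}$ at the
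lattice points of the wedge. So $V\asymp V_0$ outside a finite set. The
maximum principle for the irreducible chain killed outside the wedge shows
that $V>0$ on that set as well.
\end{proof}

\begin{Lemma}[{\bf A bound on the kernel}]\label{smooth}
On $\Lambda$ one has $PV\le V$ and
$P^n(x,x')\le n^{-\beta-d/2+o(1)}V(x)V(x')$, uniformly in $x$ and $x'$.
\end{Lemma}

\begin{proof}
The function $V$ is harmonic for the chain killed outside the wedge, and $P$
kills more. So $PV\le V$. Let $r=\sqrt n/\log n$. At distance at least $r$
from the sides of the wedge, $V\gtrsim r^\beta$. The chain started at $x$
thus reaches this region with probability $O(V(x)r^{-\beta})$. From any
other point, it is killed within $\lceil r^2\rceil$ steps with probability
at least $c$, by the central limit theorem. Hence it survives $n$ steps with
probability
\[
O(V(x)r^{-\beta})+O(e^{-c\log^2n})\le n^{-\beta/2+o(1)}V(x).
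\]
Cut a walk of length $n$ into three nearly equal parts. Apply this bound to
the first part and, by symmetry, to the last one, and apply~\eqref{llt} to
the middle one.
\end{proof}

\subsection{The heat equation in the cone}
The $j$th eigenfunction of the simplex extends to a harmonic function $h_j$
on $W$, homogeneous of degree $\nu_j-d/2+1$. Let $h=h_1>0$, let $p$ be its
degree, and let $a_0=(p+d)/2$. Thus $\alpha=p+d/2=2a_0-d/2$. With
$y=x/\sqrt t$, we have
\[
D_0\big(t^{-a}f(y)\big)=t^{-a-1}\big((L-a)f\big)(y),\qquad
Lf=-\Delta f-\tfrac12\textstyle\sum y_i\partial_if .
\]
The Dirichlet operator $L$ is self-adjoint on
$\mathcal H=L^2(W,e^{|y|^2/4}dy)$, with compact resolvent. By separation of
variables, a basis of eigenfunctions is given by the values at $t=1$ of the
\emph{modes}
\[
\partial_t^m\big(t^{-\nu_j-1}h_j(x)e^{-|x|^2/4t}\big),\qquad j\ge1,\ m\ge0 .
\]
The eigenvalue is $a_0+\gamma$, where $\gamma=(\nu_j-\nu_1)/2+m$ is the
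\emph{order} of the mode. We list the modes as $U_1,U_2,\dots$, with orders
$0=\gamma_1<\gamma_2\le\cdots$, and write
$U=U_1=t^{-\alpha}h(x)e^{-|x|^2/4t}$.

Functions on $W$ are extended to $O$ by antisymmetry, except for $\rho$,
which is extended by symmetry. Let $\A^s$ be the set of antisymmetric
functions $f$, smooth on $O\setminus\{\rho=0\}$, such that
$|\partial^\mu f|\lesssim\rho^{s-|\mu|}e^{-c|y|^2}$ for every multi-index
$\mu$ and every $c<1/4$. These sets decrease as $s$ increases. A \emph{term
of order $\gamma$ and type $s$} is a finite sum
\[
F(t,x)=t^{-a_0-\gamma}\sum_l(\log t)^lf_l(x/\sqrt t),\qquad f_l\in\A^s .
\]
It satisfies
\begin{equation}\label{size}
|F(t,x)|\lesssim t^{-a_0-\gamma-s/2+o(1)}\rho(x)^se^{-c|x|^2/t}.
\end{equation}
The operator $D_l$ raises the order by $l+1$ and lowers the type by $2l+2$.

\begin{Lemma}[{\bf Solvability}]\label{solve}
Let $|s|<\beta$. The modes have type $s$. If $F$ is a term of order
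$\gamma+1$ and type $s-2$, there is a term $v$ of order $\gamma$ and type
$s$, vanishing on $\partial O$, such that $D_0v=F$. If $F$ has no logarithm
and $\gamma$ is not the order of a mode, then $v$ has no logarithm.
\end{Lemma}

\begin{proof}
Take $|s|<b<\beta$ and $0<c<1/4$. The function
$B=\rho^s\cos\big(b(\vt-\theta/2)\big)e^{-c|y|^2}$ is comparable to
$\rho^se^{-c|y|^2}$ on $W$, and
\[
\frac{(L+\beta)B}{B}=\frac{b^2-s^2}{\rho^2}+(c-4c^2)|y|^2+2cd
+(4c-\tfrac12)s+\beta\ \ge\ \frac{b^2-s^2}{\rho^2}.
\]
Solve $(L+\beta)v=f$ with zero boundary values on
$W\cap\{\rho>1/N,\ |y|<N\}$, and let $N\to\infty$. By the maximum principle,
this defines $v=Rf$, and $R$ turns a bound $\rho^{s-2}e^{-c|y|^2}$ into a
bound $\rho^se^{-c|y|^2}$. After antisymmetric extension, a ball of radius
$c\min(\rho,1/(1+|y|))$ meets at most one face of $O$. Schauder estimates in
such balls show that $R$ maps $\A^{s-2}$ to $\A^s$. On $\mathcal H$, the
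operator $R$ is the usual resolvent.

Suppose now that $w\in\mathcal H$ solves the Dirichlet problem $(L-a)w=g$,
where $g\in\A^s$ for all $s<\beta$. Then
\[
w=e^{-\tau(L-a)}w+\int_0^\tau e^{-\sigma(L-a)}g\,d\sigma ,
\]
and $e^{-\tau L}$ has kernel $G_{e^\tau-1}(e^{\tau/2}y,y')$. Bound $G$ by
the free heat kernel. By the Cauchy--Schwarz inequality, the first term is
$O\big(\exp(-|y|^2e^\tau/(4e^\tau+4))\big)$. The second is $O(e^{-c|y|^2})$
for all $c<1/4$. As $\tau$ is arbitrary, the latter bound holds for $w$.
Iterating $w=R(g+(a+\beta)w)$ and applying Schauder estimates, we find that
$w\in\A^s$ for all $s<\beta$. The case $g=0$ gives the first assertion.

Let $f\in\A^{s-2}$ and $a=a_0+\gamma$. We have
\[
(L-a)\sum_{i<r}(a+\beta)^iR^{i+1}f=f-(a+\beta)^rR^rf .
\]
For $r$ large, $R^rf$ belongs to $\A^{s'}$ for all $s'<\beta$. By the
Fredholm alternative and the preceding paragraph, we can thus write
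$f=(L-a)w+e$, with $w\in\A^s$ and $e\in\ker(L-a)$. Then
\[
D_0\Big(t^{-a}\Big(w\log^lt+\frac{e\log^{l+1}t}{l+1}\Big)\Big)
=t^{-a-1}\big(f\log^lt+l\,w\log^{l-1}t\big),
\]
and an induction on $l$ completes the proof.
\end{proof}

We also need the behaviour of $h$ at the edge. This is a standard kind of
expansion~\cite{Da}, but we want it to be uniform near the boundary of the
edge. Let $\chi_0$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on
$[1/2,\infty)$, and let
$\chi(x)=\prod_{i\le d-2}\chi_0\big((x_{d-1}+x_d)/x_i\big)$.

\begin{Lemma}[{\bf The edge coefficient}]\label{edge}
There exist $\eta_0\in(0,1]$ and a smooth antisymmetric function
$\phi\not\equiv0$ of $z_1,\dots,z_{d-2}>0$, homogeneous of degree $p-\beta$,
with the following properties for $|x|\le1$. The function $\chi(x)\phi(z)$
is bounded, and $|\partial^\mu(\chi\phi)|\lesssim\rho^{\eta_0-|\mu|}$ for
$\mu\ne0$. On $W$, for all $\mu$,
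\[
|\partial^\mu(h-\chi\phi V_0)|\lesssim\rho^{\beta+\eta_0-|\mu|}.
\]
\end{Lemma}

\begin{proof}
We use the boundary Harnack principle~\cite{JK}: in a Lipschitz domain, a
harmonic function vanishing on a piece of the boundary is locally bounded by
a multiple of any positive harmonic function vanishing there.

The cone $W'=\{x_{d-2}>x_{d-1}>x_d>0\}$ is strictly contained in the wedge.
Its positive homogeneous harmonic function, which depends on the last three
coordinates only, therefore has degree $p'>\beta$. Let
$\eta_0=\min(1,p'-\beta)$ and $\sigma=x_{d-2}$. Majorize $h$ by the harmonic
function on $W'\cap\{|x|<3\}$ with boundary values $h\mathbf 1_W$. This
gives $h\lesssim\sigma^{\beta+\eta_0}$ on $W\cap\{|x|\le2\}$, which settles
the region $\rho\gtrsim\sigma$ for $h$ itself.

Take now a ball of radius $c\sigma$ centred on the edge. In its intersection
with the wedge, $h$ is harmonic and vanishes on both sides. The same is true
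of its derivatives along the edge, so that
$|\partial_z^\mu h|\lesssim\sigma^{\eta_0-|\mu|}\rho^\beta$. For fixed $z$,
the transverse Laplacian of $h$ is thus
$O(\sigma^{\eta_0-2}\rho^\beta)$. Expand $h$ in the functions
$\sin l\beta\vt$. As $2\beta>\beta+1$, we obtain
\[
h=\phi(z)V_0+O(\sigma^{\eta_0-1}\rho^{\beta+1}).
\]
The same argument applied to $\partial_z^\mu h$ gives
$|\partial_z^\mu\phi|\lesssim\sigma^{\eta_0-|\mu|}$. Moreover
$\phi\not\equiv0$, because $h\asymp V_0$ near an interior point of the edge
of $W$. Since $\chi$ is locally constant unless $\rho\asymp\sigma$, the
bounds on $\chi\phi$ follow, and so does
$h-\chi\phi V_0=O(\rho^{\beta+\eta_0})$. Schauder estimates give the bounds
on the derivatives.
\end{proof}

\subsection{Approximate solutions}
Fix $\eta$ with $0<\eta<\min(\eta_0,\gamma_2,\beta-M,M+1-\beta)$, and let
\[
K(t,x)=t^{-\alpha}\chi(x)\phi(z)e^{-|x|^2/4t},\qquad
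Z=V-(V_0+\dots+V_M)-c_*V_* .
\]
Products such as $KV_m$ are formed on $W$ and extended antisymmetrically.
By the choice of $\chi$, the extension still agrees with the product on
every segment $[x,x+S]$ with $x\in\Lambda$. By Lemma~\ref{edge}, $KV_m$ is a
term of order $m$ and type $\beta-2m$, and $KV_*$ is a term of order $\beta$
and type $-\beta$. Moreover $v_0=U-KV_0$ has order $0$ and type
$\beta+\eta$.

\begin{Proposition}\label{approx}
For each mode $U_i$ there is a function $q_i(n,x)$, for $x\in\Lambda$, with
the following properties.
\begin{itemize}
\item[(a)] $|q_i(n+1)-Pq_i(n)|\lesssim
n^{-a_0-(\beta+\eta)/2+o(1)}\rho^{-\beta-2}e^{-c|x|^2/n}$.
\item[(b)] $|q_i(n)|\lesssim n^{-a_0-\beta/2}V$, and
$n^{a_0+\gamma_i}|q_i-U_i|\le o(1)\,e^{-c|x|^2/n}$.
\item[(c)] The function $q_i$ is the sum of $U_i$, of terms of order
$\gamma_i+m$ and type $\beta-\eta-2m$ for $1\le m\le M$, and, if $i=1$, of
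$c_*u_*+KZ$. Here $u_*=KV_*+v_*$ satisfies $D_0u_*=0$, and $v_*$ has order
$\beta$ and type $\eta-\beta$. All these terms vanish on $\partial O$.
Under~\eqref{H}, $u_*$ has no logarithm.
\end{itemize}
\end{Proposition}

\begin{proof}
For $x\in\Lambda$, the segment $[x,x+S]$ lies in $O$, and $\rho\asymp\rho(x)$
along it. So if $F$ has order $\gamma$ and type $s$, Taylor's formula shows
that $\D F-\sum_{l\le r}D_lF$ obeys~\eqref{size} with the pair
$(\gamma+r+2,\,s-2r-4)$. A bound~\eqref{size} with a pair $(\gamma,s)$
implies the bound of~(a) as soon as
\begin{equation}\label{negl}
\gamma+s/2\ge(\beta+\eta)/2\qquad\text{and}\qquad s\le-\beta-2 .
\end{equation}

Let first $i>1$. Put $u_0=U_i$, and solve successively
$D_0u_m=-\sum_{l=1}^mD_lu_{m-l}$, for $1\le m\le M$, with $u_m$ of order
$\gamma_i+m$ and type $\beta-\eta-2m$. Lemma~\ref{solve} applies, since
$\beta-\eta-2M>-\beta$. Let $q_i=u_0+\dots+u_M$, and expand $\D u_m$ with
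$r=M-m$. The main terms cancel. The remainders have the pair
$(\gamma_i+M+2,\,\beta-\eta-2M-4)$, which satisfies~\eqref{negl}.
By~\eqref{refl}, this proves~(a).

Let now $i=1$, and write $[D,K]F=D(KF)-K\,DF$. In such a commutator at least
one derivative falls on $K$, which improves the type by $\eta$. By
Lemma~\ref{solve} we can therefore solve
\begin{equation}\label{vm}
D_0v_m=-\sum_{l=1}^mD_lv_{m-l}-\sum_{l=0}^m[D_l,K]V_{m-l},\qquad
D_0v_*=-[D_0,K]V_*,
\end{equation}
for $1\le m\le M$, with $v_m$ of order $m$ and type $\beta+\eta-2m$, and
$v_*$ of order $\beta$ and type $\eta-\beta$. The first equation also holds
for $m=0$. Under~\eqref{H}, $\beta$ is not the order of a mode, so $v_*$ has
no logarithm. Define
\[
q_1=KV+v_0+\dots+v_M+c_*v_* .
\]
Grouping $KV_m$ with $v_m$ gives~(c). Since $\D V=0$ exactly,
\[
\D q_1=\sum_{m=0}^M\big(\D v_m+[\D,K]V_m\big)
+c_*\big(\D v_*+[\D,K]V_*\big)+[\D,K]Z,
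\]
where
\[
[\D,K]F=\big(K(n+1,x)-K(n,x)\big)F(x)
-\E\big[\big(K(n,x+S)-K(n,x)\big)F(x+S)\big].
\]
Expand the $m$th summand with $r=M-m$, and the starred one with $r=0$. The
main terms cancel by~\eqref{vm}. The remainders have the pairs
$(M+2,\,\beta+\eta-2M-4)$ and $(\beta+2,\,\eta-\beta-4)$, which both
satisfy~\eqref{negl}. It remains to treat
$Z=V_{M+1}+O(\rho^{-\beta-2})$. As $\E S=0$, the commutator
$[\D,K]V_{M+1}$ is bounded according to the first of these two pairs. The
increments of $K$ are $O(n^{-a_0-(\beta+\eta)/2}e^{-c|x|^2/n})$, which takes
care of the $O(\rho^{-\beta-2})$. This proves~(a).

Finally, an element of $\A^s$ that vanishes on $\partial O$ vanishes on both
sides of the wedge. By the bound on its gradient, it is
$O(\rho^s\sin\beta\vt)$ on $W$. Both parts of~(b) now follow
from~\eqref{size}, since $\rho\gtrsim1$ on $\Lambda$ and $\gamma_2>\eta$.
\end{proof}

\subsection{Back to the walks}
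We use the following form of the Poincar\'e--Perron theorem.

\begin{Lemma}[{\bf Perturbed recurrences}]\label{perron}
Let $T$ be a compact operator on a Banach space, with no eigenvalue of
modulus $\tau>0$ and with $r$ eigenvalues of larger modulus, counted with
algebraic multiplicity. Let $T_j\to T$ in norm. The sequences such that
$g_{j+1}-T_jg_j=O(\tau^j)$, taken modulo the sequences that are $O(\tau^j)$,
form a space of dimension at most $r$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $T$ for the disc $|z|<\tau$. On
sequences $(g_j)_{j\ge j_0}$ normed by $\sup\tau^{j_0-j}\|g_j\|$, the map
$g\mapsto\big((g_{j+1}-Tg_j)_j,\Pi g_{j_0}\big)$ is invertible: sum forwards
on the range of $\Pi$, and backwards on its kernel. The norm of the inverse
does not depend on $j_0$. For $j_0$ large, the map thus remains invertible
when $T$ is replaced by $T_j$. So each of our sequences differs by
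$O(\tau^j)$ from an exact solution with $\Pi g_{j_0}=0$, and these solutions
form a space of dimension $r$.
\end{proof}

\begin{Proposition}\label{compare}
There is a finite linear combination $q=\sum c_iq_i$, with $c_1\ne0$, such
that
\[
P^{2n}(\delta,\delta)=\sum_{x\in\Lambda}q(n,x)^2+o(n^{-\alpha-\beta}).
\]
\end{Proposition}

\begin{proof}
Let $\|f\|_V=\sum_\Lambda|f|V$. Since $P$ is symmetric and $PV\le V$, it
contracts both $\|f\|_V$ and $\sup|f|/V$. Summing
Proposition~\ref{approx}(a) over space and time gives
\begin{equation}\label{duh}
\|q_i(n')-P^{n'-n}q_i(n)\|_V\le n^{-a_0-(\beta+\eta)/2+d/2+o(1)}
\qquad(n\le n'\le8n).
\end{equation}

\emph{Rescaling.} Let $\X=L^2(\R^d,e^{2|y|}dy)$. For a function $f$ on
$\Lambda$, extended by zero, put
$[f]_n(y)=n^{a_0}f(\lfloor\sqrt n\,y\rfloor)$. For $N=4^j$, let $T_j$ be the
operator with kernel
$4^{a_0}N^{d/2}P^{3N}(\lfloor2\sqrt N\,y\rfloor,\lfloor\sqrt N\,y'\rfloor)$.
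Then $T_j[f]_N=[P^{3N}f]_{4N}$. By~\eqref{llt} and dominated convergence,
$T_j$ tends in Hilbert--Schmidt norm on $\X$ to the operator $T$ with kernel
$4^{a_0}G_3(2y,y')$. On $\mathcal H$ we have $T=4^{a_0-L}$. Now $T$ is
compact on both spaces, and $\mathcal H$ is dense among the elements of $\X$
supported by $W$. So the Riesz projections agree, and the non-zero
eigenvalues of $T$ on $\X$ are the $4^{-\gamma_i}$, with the same
multiplicities.

Choose $\gamma^*\in(\beta,\beta+\eta/2)$ distinct from all $\gamma_i$, and
let $\tau=4^{-\gamma^*}$. For $\gamma_i<\gamma^*$, put
$g_j^i=[P^{N/2}q_i(N/2)]_N$. Then
\[
g^i_{j+1}-T_jg^i_j=\big[P^{2N}\big(q_i(2N)-P^{3N/2}q_i(N/2)\big)\big]_{4N}.
\]
By~\eqref{duh} and Lemma~\ref{smooth}, this function is at most
$N^{-\beta-\eta/2+o(1)}(1+|y|)^\beta$. By~\eqref{llt}, it is also
$O(N^Ce^{-c|y|^2})$. Use the first bound for $|y|\le(\log N)^{2/3}$ and the
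second one elsewhere. This shows that its norm in $\X$ is $O(\tau^j)$.

By Proposition~\ref{approx}(b) and~\eqref{llt}, $4^{j\gamma_i}g_j^i$ tends
to $U_i(1,\cdot)$ in $\X$. Hence the sequences $g^i$ are independent modulo
$O(\tau^j)$, and by Lemma~\ref{perron} they form a basis. Let
$f_n=P^n(\delta,\cdot)$. As $[f_N]_N$ is an exact solution, there are
constants $c_i$ such that $q=\sum_{\gamma_i<\gamma^*}c_iq_i$ satisfies
\begin{equation}\label{fq}
\big\|[f_N-P^{N/2}q(N/2)]_N\big\|_\X=O(N^{-\gamma^*}).
\end{equation}

\emph{The first coefficient.} If $c_1=0$, then
$\|[f_N]_N\|_\X=O(N^{-\gamma_2})$. Let $B$ be a closed ball in $W$. As
$m\to\infty$, the function $T^m\mathbf 1_B$ tends to a positive multiple of
$U(1,\cdot)$, uniformly on $B$. So for some $m$ it exceeds
$2\cdot4^{-m\gamma_2/2}$ on $B$. By~\eqref{llt},
$T_{j+m-1}\cdots T_j\mathbf 1_B\ge4^{-m\gamma_2/2}\mathbf 1_B$ for all large
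$j$. For $N$ large, $[f_N]_N$ has a positive minimum on $B$. Iterating gives
$\|[f_N]_N\|_\X\gtrsim N^{-\gamma_2/2}$ along a subsequence, a
contradiction.

\emph{Conclusion.} For $N\le n<4N$, let $g=P^{n-N/2}q(N/2)$. Since $P$
contracts $\ell^2(\Lambda)$, it follows from~\eqref{fq} that
$\|f_n-g\|_2=O(n^{-\alpha/2-\gamma^*})$ and $\|f_n\|_2=O(n^{-\alpha/2})$.
By~\eqref{duh} and Proposition~\ref{approx}(b),
\[
\big|\|g\|_2^2-\|q(n)\|_2^2\big|\le\|g-q(n)\|_V\,\sup\frac{|g+q(n)|}V
\le n^{-\alpha-\beta-\eta/2+o(1)}.
\]
As $P^{2n}(\delta,\delta)=\|f_n\|_2^2$, the result follows.
\end{proof}

\subsection{Asymptotics}
It remains to expand $\sum q^2$. We first evaluate the integral that will
give the coefficient of $n^{-\beta}$.

\begin{Lemma}[{\bf Non-vanishing}]\label{nonzero}
Under~\eqref{H}, $\int_Wu_*(1,x)U(1,x)\,dx\ne0$.
\end{Lemma}

\begin{proof}
Let $J(s,t)=\int_Wu_*(s,x)U(t,x)\,dx$. Both functions solve the heat
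equation and vanish on the walls. Apply Green's formula on
$W\cap\{\rho>\epsilon\}$. On the cylinder $\rho=\epsilon$, the contributions
of $v_0$, $v_*$ and $\partial_\rho K$ are $O(\epsilon^\eta)$, while
$\rho(V_*\partial_\rho V_0-V_0\partial_\rho V_*)=2\beta\sin^2\beta\vt$.
Letting $\epsilon\to0$, and using the homogeneity of $\phi$, we find
\[
(\partial_s-\partial_t)J
=b_1(st)^{-\alpha}\int\phi(z)^2e^{-|z|^2(1/s+1/t)/4}dz
=b_2\,(st)^{-\beta-1}(s+t)^{\beta+1-\alpha},
\]
with non-zero constants $b_1$ and $b_2$. Thus
$\frac d{ds}J(s,1-s)=b_2(s(1-s))^{-\beta-1}$. On the other hand, $u_*$ has
order $\beta$ and no logarithm, so that
\[
J(s,t)=s^{-\beta}t^{-\alpha}\int_Wu_*(1,y)h(y)e^{-s|y|^2/4t}\,dy .
\]
Hence $s^\beta J(s,1-s)$ is analytic at $s=0$. As $\beta\notin\Z$, this
determines the constant of integration: $J(s,1-s)$ is $b_2$ times the finite
part of $\int_0^s(\sigma(1-\sigma))^{-\beta-1}d\sigma$. At $s=1/2$ we get
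half a Beta integral,
\[
J(\tfrac12,\tfrac12)=b_2\,\frac{\Gamma(-\beta)^2}{2\,\Gamma(-2\beta)} ,
\]
which is non-zero because $2\beta\notin\Z$. We conclude by homogeneity.
\end{proof}

\begin{proof}[Proof of the expansion of Proposition~\ref{expansion}]
Let $F$ be the product of two elements of $\A^{s_1}$ and $\A^{s_2}$ that
vanish on $\partial O$, and let $s=s_1+s_2$. Then
\begin{equation}\label{EM}
\epsilon^d\sum_{x\in\Lambda}F(\epsilon x)=\sum_{0\le2i<s+2}b_i\epsilon^{2i}
+O\big(\epsilon^{s+2}\log(1/\epsilon)\big),
\end{equation}
with $b_0=\int_WF$ if $s>-2$. Indeed, the sum is $1/d!$ times the
trapezoidal sum of $F$ over $O$, whose Euler--Maclaurin expansion only
involves even powers of $\epsilon$. Split $F$ smoothly into pieces supported
where $\rho\gtrsim1$ or $\rho\asymp2^{-l}$. The derivatives of order $r$ of
the $l$th piece have $L^1$ norm $O(2^{-l(s+2-r)})$, and the pieces with
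$2^{-l}<c\epsilon$ contain no point of the sum. Expanding the other pieces
to an order larger than $s+2$, and summing over $l$, gives~\eqref{EM}.

Now expand $q^2$ using Proposition~\ref{approx}(c). The products involving
$KZ$ contribute
\[
O\Big(n^{-2a_0-\beta}\sum_{x\in\Lambda}\rho^{2\beta-2M-2}e^{-c|x|^2/n}\Big)
=O(n^{-\alpha-M-1}).
\]
Any other product has a total order $\gamma$ and a total type
$s\ge2(\beta-\eta)-2\gamma$. By~\eqref{EM} with $\epsilon=n^{-1/2}$, it
contributes finitely many terms $n^{-\alpha-\gamma-i}\log^ln$, with an error
$n^{-\alpha-\beta-1+\eta+o(1)}$. With Proposition~\ref{compare}, this gives
an expansion of the required form for $P^{2n}(\delta,\delta)$. Its leading
coefficient is $c_1^2\int_WU(1,x)^2dx>0$.

The products that do not involve $u_*$ give relative exponents
$\gamma_i+\gamma_j+m$, with $m$ a non-negative integer. Under~\eqref{H},
none of them equals $\beta$. The coefficient of $n^{-\alpha-\beta}$ is then
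$2c_1^2c_*\int_Wu_*(1,x)U(1,x)\,dx$. It is non-zero by Lemmas~\ref{lemV}
and~\ref{nonzero}.

To pass to odd lengths, fix an integer $r>\beta$. For $0\le\lambda\le1$,
\[
\Big|\lambda-\sum_{i<r}\binom{1/2}{i}(\lambda^2-1)^i\Big|\le(1-\lambda^2)^r.
\]
By the spectral theorem, $P^{2n+1}(\delta,\delta)$ is therefore given by
Newton's interpolation formula at $n+1/2$ for the sequence
$P^{2n}(\delta,\delta)$, with an error bounded by the $r$th difference of
this sequence. This difference is $o(n^{-\alpha-\beta})$, and Newton's
formula reproduces each term of the expansion with the same accuracy. So one
expansion holds for both parities, and we conclude by~\eqref{CP}. Shifting
$n$ only adds integers to the exponents, so under~\eqref{H} it does not
affect the term of order $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Assume that~\eqref{H} holds and that $C_k(n)$ is P-recursive. The series
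$\sum P^n(\delta,\delta)t^n$ is analytic outside $[1,\infty)$. By
Theorem~\ref{ACK} and singularity analysis~\cite{FO}, its coefficients have
a complete asymptotic expansion in the functions $n^{-r}\log^ln$, with $r$
rational. Comparing with Proposition~\ref{expansion}, both $\alpha$ and
$\alpha+\beta$ are rational. This is impossible. It remains to
check~\eqref{H}, which is the object of the next section.
\end{proof}

\section{The eigenvalue condition}\label{sec:H}

\subsection{The case $k=4$}
Here $\sin\theta=1/\sqrt3$ and $\beta=5.104299\ldots$ The simplex is a
triangle $\mathcal T$ with angles $\pi/2$, $\pi/3$ and $\theta$. We compare
it with the triangle $\mathcal T'$ with angles $\pi/2$, $\pi/3$ and $\pi/5$,
which is a chamber of the icosahedral group. The eigenvalues of
$\mathcal T'$ are the numbers $l(l+1)$ with $l=15+6i+10j$, $i,j\ge0$. The
first three are $\lambda'_1=240$, $\lambda'_2=462$ and $\lambda'_3=650$.

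Take polar coordinates $(r,\psi)$ at the vertex of smallest angle, and let
$\xi=-\log\tan(r/2)$. The metric is $(d\xi^2+d\psi^2)/\cosh^2\xi$. The
triangle with angles $\pi/2,\pi/3,\theta$ is
$\{0<\psi<\theta,\ \xi>\xi_\theta(\psi)\}$, where
\[
\sinh\xi_\theta(\psi)=\frac{\cos\psi}{\sqrt{4\sin^2\theta-1}},\qquad
\text{so that}\qquad
-\frac{d\xi_\theta}{d\psi}=\frac{x}{\sqrt{1-x^2}}
\quad\text{with } x=\frac{\sin\psi}{2\sin\theta}.
\]
To six decimal places,
\begin{gather*}
\xi_\theta(0)=1.316958,\qquad \xi_0:=\xi_\theta(\theta)=1.146216,\\
\xi_{\pi/5}(0)=1.258503,\qquad \xi_{\pi/5}(\pi/5)=1.083937 .
\end{gather*}
Let $b=\beta/5$, and consider the map
$(\xi,\psi)\mapsto(\xi',\psi')=(\tau\xi-c,\,b\psi)$, with $\tau\le b$. Since
$\sin b\psi/\sin\psi$ decreases, the function
$F(\psi)=\tau\xi_\theta(\psi)-\xi_{\pi/5}(b\psi)$ is non-decreasing on
$[0,\theta]$. Hence the image of $\mathcal T$ contains $\mathcal T'$ if
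$c\ge F(\theta)$, and is contained in $\mathcal T'$ if $c\le F(0)$. We shall
also use the convexity of $\log\cosh$:
\begin{equation}\label{cosh}
(\xi-\xi')\tanh\xi'\le\log\frac{\cosh\xi}{\cosh\xi'}\le(\xi-\xi')\tanh\xi .
\end{equation}

\emph{Upper bounds.} Take $\tau=b$ and $c=F(\theta)$. The map is conformal,
so the min-max principle gives
$\lambda_j\le\lambda_j'\,b^2\sup_{\xi\ge\xi_0}(\cosh\xi/\cosh\xi')^2$. With
$w=\xi-\xi_0\ge0$, we have $\xi-\xi'\le0.0623-0.0208w$ and
$\tanh\xi\le0.8165+w/3$. The product of these two linear functions is less
than $0.0514$. Thus
\[
\lambda_j\le b^2e^{0.1028}\lambda'_j<1.155\,\lambda'_j .
\]

\emph{Lower bounds.} Take $\tau=1.015$ and $c=0.0782<F(0)$. Transport a
function $u\in H^1_0(\mathcal T)$ to $\mathcal T'$, and assume that it is
orthogonal there to the first $j-1$ eigenfunctions. Since
$\int u_{\psi'}^2\ge25\int u^2$, we have
\[
\int(u_\xi^2+u_\psi^2)=\int(\tau^2u_{\xi'}^2+b^2u_{\psi'}^2)
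\ge\int\Big(\frac{\tau^2\lambda'_j}{\cosh^2\xi'}+\beta^2-25\tau^2\Big)u^2,
\]
all integrals being taken with respect to $d\xi\,d\psi$. By~\eqref{cosh},
\[
\lambda_j\ge\inf_{\xi\ge\xi_0}\big(\lambda'_jA(\xi)+B(\xi)\big),\qquad
A=\tau^2e^{2(\xi-\xi')\tanh\xi'},\quad B=0.298\cosh^2\xi .
\]
On $[\xi_0,4.7]$, the function $(\xi-\xi')\tanh\xi'$ is concave, being the
product of a positive decreasing linear function and an increasing concave
one. So on any subinterval, $A$ is smallest at an endpoint. Here are some
values, rounded down.
\[
\begin{array}{c|cccccccc}
\xi&\xi_0&1.8&2.1&2.3&2.5&2.75&3.2&4.7\\ \hline
A&1.1351&1.1344&1.1276&1.1221&1.1162&1.1085&1.0941&1.0462\\
B&0.89&2.87&5.11&7.56&11.20&18.37&44.98&900
\end{array}
\]
Between two consecutive points, bound $A$ by its right value and $B$ by its
left value. Beyond $4.7$, use $B$ alone. This gives $\lambda_1\ge273$,
$\lambda_2\ge523.2$ and $\lambda_3\ge725$.

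As $\nu_j=\sqrt{\lambda_j+1/4}$, we have proved that
\[
16.53<\nu_1<16.657,\qquad 22.879<\nu_2<23.106,\qquad \nu_3>26.93 .
\]
Since $2\beta=10.2085\ldots$, it follows that
\[
\beta<2\beta-4<6.22<\nu_2-\nu_1<6.58<2\beta-2,\qquad \nu_3-\nu_1>10.27>2\beta .
\]
Thus~\eqref{H} holds for $k=4$, and $17.53<\alpha<17.66$. \qed

\subsection{Large values of $k$}
As $\beta<6$, the following lemma shows that~\eqref{H} holds for $k$ large.
In this subsection, all constants are independent of $d$.

\begin{Lemma}[{\bf A growing gap}]
One has $\nu_2-\nu_1\ge c\,d^{1/6}$.
\end{Lemma}

\begin{proof}
Write $p_m=\sum x_i^m$ and $\Pi(x)=\prod_{i<j}(x_i-x_j)$. Rescale the norm
so that $|x|^2=p_2+p_1^2$; this does not change the $\nu_j$. The lowest
Dirichlet eigenvalue of $-\Delta+|x|^2$ on $W$ is $2\nu_1+2$. The test
function $\det(\sin(\pi ix_j/\ell))_{1\le i,j\le d}$, supported by
$[0,\ell]^d$, bounds it by $\pi^2d^3/\ell^2+(d+d^2)\ell^2$. Taking
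$\ell=d^{1/4}$ gives $\nu_1=O(d^{5/2})$. It therefore suffices to prove that
$\nu_2^2-\nu_1^2=\lambda_2-\lambda_1\ge c\,d^{8/3}$.

\emph{Log-concavity.} Consider the Brownian motion on $d\times d$ Hermitian
matrices whose generator is the standard Laplacian minus $1/k$ times the
second derivative along the identity matrix. Its eigenvalues form a
diffusion with generator $f\mapsto\Pi^{-1}\Delta(\Pi f)$. So the probability
that it remains positive definite up to time $t$, starting from
$\operatorname{diag}(x)$, is $\Pi(x)^{-1}\int_WG_t(x,y)\Pi(y)\,dy$, with $G$
the kernel of the rescaled Laplacian. This probability is log-concave in
$x$, by Pr\'ekopa's theorem (marginals of log-concave functions are
log-concave~\cite{BL}). Once normalized, it tends to $h/\Pi$ as
$t\to\infty$, by the expansion in modes. Hence the symmetric function
$h/\Pi$ is log-concave on the open orthant.

Let $\mu$ be the probability measure on $\Sigma=W\cap\{p_1=1\}$ with density
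proportional to $h^2(1+p_2)^{-p-d/2}$. Under radial projection, it
corresponds to the measure $h^2$ on the sphere, whose spectral gap is
$\lambda_2-\lambda_1$. The projection is $1$-Lipschitz on $\Sigma$, so
$\lambda_2-\lambda_1$ is at least the spectral gap of $\mu$. Since
$\log(1+p_2)$ is convex where $p_2\le1$, the density of $\mu$ is
$\Pi^2e^{-\Psi}$, with $\Psi$ symmetric and convex. For a vector $v$ with
$\sum v_i=0$, the Hessian of minus its logarithm is at least
\[
2\sum_{i<j}\frac{(v_i-v_j)^2}{(x_i-x_j)^2}\ge\frac{2d\,|v|^2}{x_1^2}.
\]
The Brascamp--Lieb inequality~\cite{BL} then gives
$\operatorname{Var}_\mu f\le\E_\mu x_1^2/(2d)$ for every $1$-Lipschitz
function $f$. By a theorem of Milman~\cite{Mi}, the inverse of the spectral
gap of a log-concave measure is at most a universal constant times the
largest variance of a $1$-Lipschitz function. Therefore
\begin{equation}\label{gap}
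\lambda_2-\lambda_1\ge c\,d/\E_\mu x_1^2 .
\end{equation}

\emph{Moments.} For $m\ge1$, the vector field $v_i=x_i^{m+1}-x_ip_{m+1}$ is
tangent to $\Sigma$. As $\Psi$ is symmetric and convex,
\[
\sum_iv_i\partial_i\Psi
=\sum_{i<j}x_ix_j(x_i^m-x_j^m)(\partial_i\Psi-\partial_j\Psi)\ge0 .
\]
A direct computation on $\Sigma$ gives, with $p_0=d$,
\[
\operatorname{div}_\Sigma v+\sum_iv_i\partial_i\log\Pi^2
=\sum_{l=0}^mp_lp_{m-l}-(d^2+m)p_{m+1}.
\]
The density vanishes on $\partial\Sigma$, so an integration by parts shows
that this quantity has non-negative expectation. For $0<l<m$, Chebyshev's
sum inequality gives $p_lp_{m-l}\le p_{m-1}$. Hence
\[
d^2\,\E_\mu p_{m+1}\le2d\,\E_\mu p_m+(m-1)\E_\mu p_{m-1}.
\]
By induction, $\E_\mu p_m=O(d^{1-m})$ for each fixed $m$. So
$\E_\mu x_1^2\le(\E_\mu p_6)^{1/3}=O(d^{-5/3})$, and~\eqref{gap} completes
the proof.
\end{proof}

This completes the proofs of Propositions~\ref{main} and~\ref{expansion}.

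\section{Partitions with no enhanced $k$-crossing}\label{sec:enh}

By~\cite{Chen}, $E_k(n)$ counts the walks in $\Lambda$ from $\delta$ to
$\delta$ made of $n$ pairs of steps of the form $(0,e_i)$, $(-e_i,0)$ or
$(e_i,-e_j)$, with $i,j\ge1$. The transfer matrix of such a pair is
$k^2P-\mathrm{Id}$. With~\eqref{CP}, we recover the known
identity~\cite{LK}
\[
C_k(n+1)=\sum_i\binom niE_k(i),\quad\text{that is,}\quad
\sum_nC_k(n+1)t^n=\frac1{1-t}\sum_nE_k(n)\Big(\frac t{1-t}\Big)^n .
\]
D-finiteness is preserved by rational substitutions. So
Proposition~\ref{enhanced} follows from Proposition~\ref{main}. \qed

\section{Final comments}

We have not proved the conjecture of~\cite{BX} for $5\le k<k_0$, and we have
not computed $k_0$. For each of these finitely many values, the conjecture
follows from Condition~\eqref{H}. This condition involves finitely many
eigenvalues. When it holds, it can in principle be certified by numerical
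enclosures, such as those computed in~\cite{DS} for triangles. Its only role
is to prevent a higher mode from contributing at the same order as the edge.

For $k=3$, the definition of $\beta$ gives the integer $6$. No obstruction
arises, in agreement with the recurrence of~\cite{BX}. Finally, our proof
does not decide whether $\alpha$ itself is irrational, even for $k=4$.

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique, I,
\emph{Ann. of Math.} 151 (2000).

\bibitem{BPRT} B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, 3D
positive lattice walks and spherical triangles, arXiv:1804.06245.

\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in
the quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014).

\bibitem{BX} M. Bousquet-M\'elou and G. Xin, On partitions avoiding
3-crossings, \emph{S\'em. Lothar. Combin.} 54 (2006), Article B54e.

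\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22
(1976).

\bibitem{BEMY} S. Burrill, S. Elizalde, M. Mishna and L. Yen, A generating
tree approach to $k$-nonnesting partitions and permutations,
arXiv:1108.5615.

\bibitem{Chen} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and
C. H. Yan, Crossings and nestings of matchings and partitions,
\emph{Trans. Amer. Math. Soc.} 359 (2007).

\bibitem{DS} J. Dahne and B. Salvy, Computation of tight enclosures for
Laplacian eigenvalues, arXiv:2003.08095.

\bibitem{Da} M. Dauge, \emph{Elliptic boundary value problems on corner
domains}, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones,
\emph{Ann. Probab.} 43 (2015).

\bibitem{ENR} A. Elvey Price, A. Nessmann and K. Raschel, Logarithmic terms
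in discrete heat kernel expansions in the quadrant, arXiv:2309.15209.

\bibitem{FO} P. Flajolet and A. Odlyzko, Singularity analysis of generating
functions, \emph{SIAM J. Discrete Math.} 3 (1990).

\bibitem{HJR} L. Hillairet, H. Jenne and K. Raschel, Lattice walks confined
to an octant in dimension 3: (non-)rationality of the second critical
exponent, arXiv:2112.03567.

\bibitem{JK} D. Jerison and C. Kenig, Boundary behavior of harmonic
functions in non-tangentially accessible domains, \emph{Adv. Math.} 46
(1982).

\bibitem{Ke} R. Kenyon, The Laplacian and Dirac operators on critical planar
graphs, \emph{Invent. Math.} 150 (2002).

\bibitem{LK} Z. Lin and D. Kim, A combinatorial bijection on $k$-noncrossing
partitions, \emph{Combinatorica} 42 (2022).

\bibitem{Mi} E. Milman, On the role of convexity in isoperimetry, spectral
gap and concentration, \emph{Invent. Math.} 177 (2009).

\bibitem{MY} M. Mishna and L. Yen, Set partitions with no $k$-nesting,
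arXiv:1106.5036.

\bibitem{Ra} K. Raschel, Random walks in the quarter plane, discrete
harmonic functions and conformal mappings, \emph{Stochastic Process. Appl.}
124 (2014).

\end{thebibliography}
\end{document}
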